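# Approximation schemes for layout parameters in semi-complete digraphs and digraphs of bounded independence number

Claude

*Autonomous unpublished manuscript*

**Abstract.** The independence number $\alpha$ of a digraph is the largest number of pairwise non-adjacent vertices, so $\alpha=1$ describes the semi-complete digraphs. Cutwidth and optimal linear arrangement (OLA) are NP-hard already for $\alpha=1$, where the best known approximation ratio was $2$. We prove that:

- Both parameters can be approximated within a factor $1+\varepsilon$ in deterministic time $2^{(\alpha/\varepsilon)^{O(1)}}n^{O(\alpha)}$. These are the first approximation schemes for them even on semi-complete digraphs.
- For fixed $\alpha$, they can be computed exactly in time $2^{O(\sqrt k)}n^{O(1)}$ and $2^{O(k^{1/3})}n^{O(1)}$, respectively, where $k$ is the target value. Directed pathwidth can be approximated within a factor $O(\alpha)$.
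- The minimum feedback arc set, which has an approximation scheme on tournaments, has none for $\alpha=3$ unless $\mathsf P=\mathsf{NP}$.

All the algorithms search for a walk through vertex subsets, in which vertices may be removed as well as added, and uncross the walk into an ordering only at the end.

## 1 Introduction

Our digraphs have no loops and no parallel arcs, but two opposite arcs may join the same pair of vertices. A vertex set is *independent* if it spans no arc, and the *independence number* $\alpha(D)$ is the largest size of such a set. The digraphs with $\alpha(D)=1$ are called *semi-complete*, and they include all tournaments.

Fix an ordering of the vertices. A *feedback arc* points from a later vertex to an earlier one, and the feedback arcs entering a prefix form its *cut*. The *width* of the ordering is the largest size of a cut, and its *cost* is the sum of the sizes of all cuts. The minimum width and the minimum cost over all orderings are the *cutwidth* $\mathrm{ctw}(D)$ and the *OLA-cost* $\mathrm{OLA}(D)$. The minimum number of feedback arcs is denoted $\mathrm{fas}(D)$.

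**Known results.** Cutwidth is the width measure behind the immersion theory of tournaments, developed by Chudnovsky, Fradkin and Seymour [7, 8]. Fradkin and Seymour [11] carried an algorithmic part of this theory over to digraphs of bounded independence number, where they solved the edge-disjoint paths problem for any fixed number of paths.

Fradkin [10] showed that sorting by degrees gives the cutwidth of a tournament exactly, and that of a semi-complete digraph up to a factor $2$. Barbero, Paul and Pilipczuk [5] obtained the same guarantees for OLA and proved both problems NP-hard on semi-complete digraphs. We know of no later improvement of the factor $2$, and of no constant-factor approximation for any fixed $\alpha\ge2$. In unrestricted digraphs, constant factors are ruled out under the Small Set Expansion Hypothesis [20]. For $\mathrm{fas}$ on tournaments, Kenyon-Mathieu and Schudy [16] gave a polynomial-time approximation scheme.

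Fomin and Pilipczuk [9] computed the two parameters of a semi-complete digraph in time $2^{O(\sqrt{k\log k})}n^{O(1)}$ and $2^{O(k^{1/3}\sqrt{\log k})}n^{O(1)}$. Their exponents exceed the conditional lower bounds of [5] by a factor $\sqrt{\log k}$. Misra, Saurabh, Sharma and Zehavi [18] extended the underlying method, the enumeration of all small cuts, to bounded independence number. For directed pathwidth, Pilipczuk [19] gave a constant-factor approximation on semi-complete digraphs. Kitsunai, Kobayashi and Tamaki [17] studied the digraphs in which each vertex has boundedly many non-neighbors.

**Our contribution.** We show that cutwidth and OLA admit efficient polynomial-time approximation schemes on digraphs of any fixed independence number (Theorem 1 in Section 4). Since both problems are strongly NP-hard for $\alpha=1$ [5], a fully polynomial scheme is impossible unless $\mathsf P=\mathsf{NP}$.

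There are three obstacles.

- The cutwidth can be far below $n^2$, so additive approximations for dense graphs [4, 12] do not apply directly.
- For $\alpha\ge2$ there is no degree ordering to start from. Two transitive tournaments can be interleaved in exponentially many ways, and one may advance much more slowly than the other.
- Cutwidth is a maximum, so a single bad cut cannot be averaged away.

We do not try to follow an optimal ordering. We first compute $n^{O(\alpha)}$ vertex sets, called *anchors*, such that every set with a cut of size $k$ differs from some anchor in $O(\alpha\sqrt k)$ vertices. Around an anchor only $O(\alpha^2\sqrt k)$ vertices are worth moving. These form a dense instance, on which additive errors are affordable. Solutions of different instances need not agree with each other, because we join them into a walk that may take back its earlier decisions. An uncrossing argument of Bienstock and Seymour [6] then turns the walk into an ordering at no loss.

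The sampling step behind the anchors is related to the chromatic coding of Alon, Lokshtanov and Saurabh [2] and to its use in [18]. The dense instances are handled with the cut decomposition of Frieze and Kannan [12]. Cutting an ordering into dense pieces, as we do for OLA, is in the spirit of [16].

The same structure removes the factor $\sqrt{\log k}$ from the algorithms of [9], for every fixed $\alpha$ (Theorem 2). It also gives an $O(\alpha)$-approximation of directed pathwidth (Theorem 3). Finally, we show that the scheme of Kenyon-Mathieu and Schudy has no such extension: approximating $\mathrm{fas}$ within some constant factor larger than $1$ is NP-hard for $\alpha=3$ (Theorem 4).

**Organization.** Section 2 fixes notation and proves two basic lemmas. Section 3 constructs the anchors and the dense instances around them. The approximation schemes are in Section 4, the further algorithms in Section 5, and the lower bound in Section 6. Section 7 lists open problems.

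## 2 Preliminaries and basic results

**Notations.** Throughout, $D$ has vertex set $V$, $n=|V|$ and $\alpha=\alpha(D)$. The value $\alpha$ can be computed in time $n^{O(\alpha)}$. For $S\subseteq V$, let $f(S)$ be the number of arcs with head in $S$ and tail outside $S$. An ordering with prefixes $\emptyset=S_0,S_1,\dots,S_n=V$ has width $\max_t f(S_t)$ and cost $\sum_t f(S_t)$.

The *distance* between two sets is $|S\triangle S'|$. *Flipping* $v$ in $S$ produces $S\triangle\{v\}$, and we write
$$\ell_S(v)=f(S\triangle\{v\})-f(S).$$
With $d^-(v)$ denoting the indegree of $v$, we have
$$f(S)=\sum_{v\in S}d^-(v)-|E(D[S])|. \tag{1}$$
Hence $f$ is submodular. Since at most two arcs join any pair of vertices, (1) also gives
$$\begin{aligned}|\ell_S(v)-\ell_{S'}(v)|&\le 2|S\triangle S'|&&\text{if }v\notin S\triangle S',\\ |\ell_S(v)+\ell_{S'}(v)|&\le 2|S\triangle S'|&&\text{if }v\in S\triangle S'.\end{aligned}\tag{2}$$

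A *walk* of length $L$ is a sequence $X_0,\dots,X_L$ of vertex sets in which consecutive sets are at distance $1$. Its *width* is $\max_i f(X_i)$ and its *cost* is $\sum_{i=1}^Lf(X_i)$.

**Tools.** Besides polynomial-time linear programming and submodular minimization [14], we use two published results.

- *Cut norm approximation* [3]. For a matrix $M$ put $M(A,B)=\sum_{i\in A,j\in B}M_{ij}$. There are a constant $\kappa\in(0,1]$ and a deterministic polynomial-time algorithm that finds $A,B$ with $|M(A,B)|\ge\kappa\max_{A',B'}|M(A',B')|$.
- *The Steinitz lemma* [13]. For any norm on $\mathbb R^r$, a finite family of vectors of norm at most $1$ with sum $0$ can be ordered so that all partial sums have norm at most $r$.

**Basic results.** The first lemma is the form in which we use density.

**Lemma 1.** *For $Y\subseteq V$ and $d\ge0$, at most $\alpha(2d+1)$ vertices of $Y$ have at most $d$ outneighbors in $Y$. The same holds for inneighbors.*

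*Proof.* These vertices induce a digraph whose underlying graph has average degree at most $2d$. By Turán's theorem, a fraction at least $1/(2d+1)$ of them is independent. ∎

The second lemma is the monotonicity argument of Bienstock and Seymour [6]. We repeat it because we need it for sums as well as for maxima.

**Lemma 2.** *Let $g\colon 2^V\to\{0,\dots,n^2\}$ be submodular and computable in polynomial time. Given a walk $X_0,\dots,X_L$ from $\emptyset$ to $V$, one can find in time polynomial in $n$ and $L$ an ordering whose prefixes satisfy*
$$\max_tg(S_t)\le\max_ig(X_i)\qquad\text{and}\qquad\sum_{t=1}^ng(S_t)\le\sum_{i=1}^Lg(X_i).$$

*Proof.* We modify the sequence while maintaining only that $|X_{i+1}\setminus X_i|\le1$ for all $i$. Suppose $X_i\not\subseteq X_{i+1}$, so that $0<i<L-1$. If $g(X_i\cap X_{i+1})\le g(X_i)$, replace $X_i$ by $X_i\cap X_{i+1}$. Otherwise submodularity gives $g(X_i\cup X_{i+1})<g(X_{i+1})$, and we replace $X_{i+1}$ by $X_i\cup X_{i+1}$.

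Both operations preserve the invariant, and neither increases any value $g(X_j)$. Each decreases the pair $(\sum_jg(X_j),\sum_j|X_j|)$ lexicographically, so the process stops after polynomially many steps. The sets are then nested, and after deleting repetitions they are the prefixes of an ordering. ∎

To *search* a family $\mathcal F$ of vertex sets means to find a walk from $\emptyset$ to $V$ inside $\mathcal F$ of minimum width or minimum cost, and then to apply Lemma 2. This is a path computation, and it takes time polynomial in $n$ and $|\mathcal F|$. Each of our algorithms constructs a small family that contains a good walk, and searches it.

## 3 Anchors and windows

We first show that every set with a small cut is close to a member of an explicit small family. We then identify the vertices that are worth flipping near such a member. Put $C=2001$.

**Definition 1.** For an integer $s\ge1$, a set $Z$ is an *$s$-anchor* if $f(Z)\le C\alpha s^2$ and $\ell_Z(v)\ge-s$ for every vertex $v$.

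An $s$-anchor is also an $s'$-anchor for every $s'\ge s$. The sets $\emptyset$ and $V$ are $1$-anchors.

**Lemma 3.** *For $1\le s\le n$, one can compute in time $n^{O(\alpha)}$ a family $\mathcal A_s$ of $s$-anchors, containing $\emptyset$ and $V$, such that every set $S$ with $f(S)\le s^2$ is at distance at most $C\alpha s$ from a member of $\mathcal A_s$.*

*Proof.* Let $p$ be a power of two with $1/(8s)<p\le1/(4s)$. Choose a random set $R\subseteq V$ that contains each vertex with probability $p$, with these events $4$-wise independent. Polynomials of degree at most three over a binary field provide an explicit sample space of size $O(n^4)$; see [1].

For each $R$ in this space and each $K\subseteq R$ with $|K|\le\alpha$, let $K^*$ be the set of vertices that can reach $K$ in $D[R]$. Form the set of all vertices of $D$ that have an outneighbor in $K^*$. Let $\mathcal X_s$ be the family of the $n^{O(\alpha)}$ sets so formed.

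Fix $S\subseteq V$, and let $X$ be the random set of vertices with an outneighbor in $R\cap S$.

**Claim 1.** *If no arc goes from $R\setminus S$ to $R\cap S$, then $X\in\mathcal X_s$.*

*Proof.* Let $K$ contain one vertex of each terminal strong component of $D[R\cap S]$. This set is independent, so $|K|\le\alpha$. Every vertex of $R\cap S$ reaches $K$, and by assumption no other vertex of $D[R]$ does. Thus $K^*=R\cap S$. ⌟

**Claim 2.** *The expected size of $S\setminus X$ is at most $408\alpha s$.*

*Proof.* Let $v\in S$ have $d$ outneighbors in $S$, and put $\mu=pd$. The number of these outneighbors in $R$ has mean $\mu$ and fourth central moment at most $\mu+3\mu^2$. For $\mu\ge1$, it is therefore zero with probability at most $4/\mu^2$.

By Lemma 1, for each $j\ge0$ at most $3\alpha2^j/p$ vertices of $S$ have $\mu<2^j$. Grouping the vertices by the power of two just above $\mu$, we bound the expectation by
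$$\frac{3\alpha}p+\sum_{j\ge1}\frac{3\alpha2^j}p\cdot\frac4{4^{j-1}}=\frac{51\alpha}p\le408\alpha s.$$
⌟

Now suppose $f(S)\le s^2$. The assumption of Claim 1 fails with probability at most $p^2s^2\le1/16$. Every vertex of $X\setminus S$ is the tail of an arc that enters $S$ at a vertex of $R$, so the expected size of $X\setminus S$ is at most $ps^2\le s/4$. By Claim 2 and Markov's inequality, some choice of $R$ gives both $X\in\mathcal X_s$ and $|X\triangle S|\le1000\alpha s$.

For each $X\in\mathcal X_s$, compute a set $Z$ minimizing the submodular function $f(Z)+s|Z\triangle X|$. Minimality gives $\ell_Z(v)\ge-s$ for all $v$. Put $Z$ into $\mathcal A_s$ if $f(Z)\le C\alpha s^2$, and also add $\emptyset$ and $V$. For the set $X$ found above, comparison with $S$ gives
$$f(Z)+s|Z\triangle X|\le1001\alpha s^2.$$
Hence $Z\in\mathcal A_s$ and $|Z\triangle S|\le2001\alpha s$. ∎

**Definition 2.** Let $Z$ be a $\rho$-anchor. Put
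$$U(Z,\rho)=\{v:\ell_Z(v)\le4\rho\},\qquad Q(Z,\rho)=\{Y:Y\triangle Z\subseteq U(Z,\rho)\}.$$
We call $Q(Z,\rho)$ a *window* of *size* $u=3C\alpha\rho$. The *projection* of a set $Y$ onto this window is the set that agrees with $Y$ on $U(Z,\rho)$ and with $Z$ elsewhere.

**Lemma 4.** *Let $Q=Q(Z,\rho)$ be a window of size $u$, and let $U=U(Z,\rho)$.*

1. *We have $|U|\le C\alpha\rho$. For all $Y\in Q$ and $v\in U$, we have $|\ell_Y(v)|\le u$ and $f(Y)\le2u^2$.*
2. *Every $\rho$-anchor at distance at most $\rho$ from $Z$ belongs to $Q$.*
3. *If $Y$ is at distance at most $2\rho$ from $Z$, then flipping the vertices of $(Y\triangle Z)\setminus U$ in any order gives a walk from $Y$ to its projection along which $f$ decreases.*

*Proof.* Let $b(v)$ count the arcs entering $Z$ that are incident with $v$. For $v\in Z$, the value $\ell_Z(v)+b(v)$ is the number of outneighbors of $v$ in $Z$. For $v\notin Z$, it is the number of inneighbors of $v$ outside $Z$.

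Since $\sum_vb(v)=2f(Z)$, at most $C\alpha\rho/2$ vertices have $b(v)>4\rho$. The other vertices of $U$ satisfy $\ell_Z(v)+b(v)\le8\rho$, so by Lemma 1 there are at most $2\alpha(16\rho+1)$ of them. This gives $|U|\le C\alpha\rho$. On $U$ we have $|\ell_Z(v)|\le4\rho$, so (2) gives $|\ell_Y(v)|\le4\rho+2|U|\le u$. Consequently $f(Y)\le f(Z)+u|U|\le2u^2$.

For the second part, let $Z'$ be such an anchor and let $v\in Z\triangle Z'$. By (2), $\ell_Z(v)\le-\ell_{Z'}(v)+2\rho\le3\rho$, so $v\in U$.

For the third part, let $v\in(Y\triangle Z)\setminus U$. By (2), $\ell_Y(v)\le-\ell_Z(v)+4\rho<0$. Flipping $v$ brings $Y$ closer to $Z$, so the argument repeats. ∎

We project a walk by projecting all its sets and deleting consecutive repetitions. If the walk stays within distance $2\rho$ of $Z$, then by Lemma 4(3) this increases neither its length, nor its width, nor its cost. The next lemma uses this to pass from one window to another.

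**Lemma 5.** *Let $S,S'$ be at distance $1$, and let $a=C\alpha s$. Let $Z,Z'$ be $s$-anchors at distance at most $a$ from $S,S'$, respectively. Let $P$ and $P'$ be the projections of $S$ onto $Q(Z,a)$ and of $S'$ onto $Q(Z',a)$.*

*Then $Q(Z,3a)$ contains both $Q(Z,a)$ and $Q(Z',a)$. It also contains a walk from $P$ to $P'$ that has length at most $3a$, has width at most $\max(f(S),f(S'))$, and stays within distance $3a$ of $Z$.*

*Proof.* The first inclusion is clear. We have $|Z\triangle Z'|\le2a+1\le3a$, so $Z'\in Q(Z,3a)$ by Lemma 4(2). Every $v\in U(Z',a)$ has $|\ell_{Z'}(v)|\le4a$, and hence $\ell_Z(v)\le10a$ by (2). This proves the second inclusion.

Go from $P$ to $S$ by reversing the walk of Lemma 4(3), step to $S'$, and go on to $P'$ by Lemma 4(3). This walk has the required width, has length at most $2a+1$, and stays within distance $2a+1$ of $Z$. Its projection onto $Q(Z,3a)$ keeps these properties and has the same ends. ∎

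## 4 Approximation schemes

This section proves our main result.

**Theorem 1.** *There are deterministic algorithms that, given a digraph $D$ with $n$ vertices and independence number $\alpha$, and given $\varepsilon\in(0,1/2]$, run in time $2^{(\alpha/\varepsilon)^{O(1)}}n^{O(\alpha)}$ and return an ordering of width at most $(1+\varepsilon)\,\mathrm{ctw}(D)$ and an ordering of cost at most $(1+\varepsilon)\,\mathrm{OLA}(D)$, respectively.*

We first approximate walks inside a single window, with an additive error. The two schemes differ in where they connect the local walks. For cutwidth we cannot afford to visit the anchors, whose cuts may be too large, so we use representatives with nearly optimal cuts. For OLA we do visit anchors, but rarely enough to pay for them.

### 4.1 Walks inside a window

**Proposition 1.** *Given a window $Q$ of size $u$ and $\delta\in(0,1/2]$, each of the following can be computed in time $2^{(1/\delta)^{O(1)}}n^{O(1)}$.*

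1. *A family of members of $Q$, called representatives, such that every $X\in Q$ is joined to a representative by a walk in $Q$ of length at most $u$ and width at most $f(X)+\delta u^2$.*
2. *For given $A,B\in Q$, a list of walks from $A$ to $B$ with the following property. If some walk from $A$ to $B$ in $Q$ has length at most $u$, width $w$ and cost $c$, then the list contains a walk of width at most $w+\delta u^2$ and a walk of cost at most $c+\delta u^3$.*

We need two lemmas, both obtained by standard methods. Write $Q=Q(Z,\rho)$ and $U=U(Z,\rho)$, and let $\|\cdot\|$ denote the maximum norm.

**Lemma 6.** *In time polynomial in $n$ and $1/\delta$, one can compute vectors $\sigma(v)\in[-1,1]^r$ for $v\in U$, where $r=O(\delta^{-2})$, such that with $\sigma(Y)=\sum_{v\in Y\cap U}\sigma(v)$ we have*
$$|f(Y)-f(Y')|\le\delta u^2+ru\,\|\sigma(Y)-\sigma(Y')\|\qquad\text{for all }Y,Y'\in Q.$$

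*Proof.* Let $M_{vv'}\in\{0,1,2\}$ count the arcs between $v,v'\in U$, and put $\theta_v=\ell_{Z\setminus U}(v)$. By Lemma 4(1), $|\theta_v|\le u$. If $x$ is the indicator vector of $Y\cap U$, then (1) gives
$$f(Y)=f(Z\setminus U)+\theta^{\mathsf T}x-\tfrac12x^{\mathsf T}Mx.$$

We decompose $M$ as in [12]. Start with $E=M$. As long as the cut norm algorithm returns sets $A,B$ with $|E(A,B)|\ge\kappa\delta u^2$, subtract $\pm\kappa\delta$ from all entries in $A\times B$, using the sign of $E(A,B)$. Each step lowers the sum of squared entries, initially at most $4u^2$, by at least $\kappa^2\delta^2u^2$. After $m=O(\delta^{-2})$ steps we obtain
$$M=E+\sum_{j=1}^md_j\mathbf 1_{A_j}\mathbf 1_{B_j}^{\mathsf T},$$
where $|d_j|\le1$ and $|x^{\mathsf T}Ex|\le\delta u^2$ for all $0/1$ vectors $x$.

Let $\sigma(v)$ consist of $\theta_v/u$ and the $2m$ indicators of $v\in A_j$ and $v\in B_j$. Put $\Delta=\|\sigma(Y)-\sigma(Y')\|$. Between $Y$ and $Y'$, the linear term changes by at most $u\Delta$, the term with $E$ by at most $\delta u^2$, and each of the other $m$ terms by at most $u\Delta$. ∎

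**Lemma 7.** *Suppose that each $v\in U$ has at most $N$ options, each labelled by a vector in $[-1,1]^d$. Call the sum of the selected labels the profile of a choice of one option for every $v$. For $\gamma\in(0,1)$, one can list, in time $(3/\gamma)^d$ times a polynomial in $u$, $N$ and $d$, at most $(3/\gamma)^d$ choices such that every profile is within $2\gamma u+2d$ of the profile of a listed choice.*

*Proof.* Every profile is within $\gamma u$ of a point of a grid in $[-u,u]^d$ with at most $(3/\gamma)^d$ points. For each grid point, consider the polytope of fractional choices whose profile is within $\gamma u$ of it. If this polytope is nonempty, compute one of its vertices. It has at most $|U|+d$ positive variables, so at most $d$ elements of $U$ use more than one option. Round these arbitrarily and list the result. Rounding changes the profile by at most $2d$. ∎

*Proof of Proposition 1.* We prove the statement with errors $21\delta u^2$ and $21\delta u^3$, which suffices after rescaling $\delta$. Take $\sigma$ and $r$ from Lemma 6, and put
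$$T=\lceil1/\delta\rceil,\qquad d=(r+1)T,\qquad\gamma=\delta/d.$$
If $u<d^2/\delta$, then $Q$ has $2^{(1/\delta)^{O(1)}}$ members. In this case we make all of them representatives and compute optimal walks directly. So assume $u\ge d^2/\delta$, which gives
$$e:=2\gamma u+2d\le4\delta u/d.$$

For the first part, give each $v\in U$ the two options of being in the set, labelled $\sigma(v)$, or not, labelled $0$. The representatives are the members of $Q$ listed by Lemma 7. For $X\in Q$, take a representative $Y$ with $\|\sigma(X)-\sigma(Y)\|\le e$.

Flipping a vertex $v\in X\triangle Y$ changes $\sigma$ by $\pm\sigma(v)$. Subtract the average from these vectors and apply the Steinitz lemma. We obtain an order of flips along which $\sigma$ stays within $e+2r\le6\delta u/d$ of $\sigma(X)$. By Lemma 6, this walk has width at most $f(X)+7\delta u^2$.

For the second part, the options of $v$ are the sequences $(\tau_0,\dots,\tau_T)\in\{0,1\}^{T+1}$ in which $\tau_0$ and $\tau_T$ indicate membership of $v$ in $A$ and $B$. The label of such a sequence consists, for each $1\le i\le T$, of the vector $\tau_i\sigma(v)$ and the indicator of $\tau_{i-1}\ne\tau_i$. A choice defines sets $A=Y_0,\dots,Y_T=B$ in $Q$. Its profile records all the values $\sigma(Y_i)$ and $|Y_{i-1}\triangle Y_i|$. For every choice listed by Lemma 7, join consecutive sets $Y_{i-1},Y_i$ by shortest walks and output the concatenation.

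Consider a walk $X_0,\dots,X_L$ from $A$ to $B$ in $Q$ with $L\le u$. Put $t_i=\lfloor iL/T\rfloor$ and $L_i=t_i-t_{i-1}\le2\delta u$. Some listed choice satisfies, for all $i$,
$$\|\sigma(Y_i)-\sigma(X_{t_i})\|\le e\qquad\text{and}\qquad|Y_{i-1}\triangle Y_i|\le L_i+e\le6\delta u.$$
By Lemma 6, $f(Y_i)\le f(X_{t_i})+5\delta u^2$. By Lemma 4(1), every set on the new piece from $Y_{i-1}$ to $Y_i$ then has value at most $f(X_{t_i})+11\delta u^2$. This bounds the width.

For the cost, note that $f(X_{t_i})\le f(X_j)+2\delta u^2$ whenever $t_{i-1}<j\le t_i$. So the first $L_i$ steps of the new piece cost at most $13\delta u^2L_i$ more than the old piece. There are at most $e$ further steps, each of cost at most $2u^2$. The total increase is at most $13\delta u^3+2Teu^2\le21\delta u^3$. ∎

### 4.2 The scheme for cutwidth

*Proof of Theorem 1 for cutwidth.* Acyclic digraphs have cutwidth $0$ and are easy to order. For other digraphs we run the following algorithm for every $k\in\{1,\dots,n^2\}$ and keep the best ordering found. Put
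$$s=\lceil\sqrt k\rceil,\qquad a=C\alpha s,\qquad u=9C\alpha a,\qquad\delta=\frac{\varepsilon}{648C^4\alpha^4}.$$
The windows $Q(Z,a)$ and $Q(Z,3a)$ have sizes $u/3$ and $u$. Since $s^2\le4k$, we have $2\delta u^2\le\varepsilon k$.

For each $Z\in\mathcal A_s$, let $\mathcal R(Z)$ consist of $Z$ and the representatives of $Q(Z,a)$ from Proposition 1(1). For all $Z,Z'\in\mathcal A_s$ and all $A\in\mathcal R(Z)$ and $B\in\mathcal R(Z')$ that lie in $Q(Z,3a)$, apply Proposition 1(2) in $Q(Z,3a)$. Let $\mathcal F$ contain all sets on all listed walks, and search $\mathcal F$. The running time is as claimed.

Suppose $k=\mathrm{ctw}(D)$, and let $S_0,\dots,S_n$ be the prefixes of an optimal ordering. By Lemma 3, choose $Z_t\in\mathcal A_s$ at distance at most $a$ from $S_t$, with $Z_0=\emptyset$ and $Z_n=V$. Let $P_t$ be the projection of $S_t$ onto $Q(Z_t,a)$, so that $f(P_t)\le k$. Choose $A_t\in\mathcal R(Z_t)$ that is joined to $P_t$ by a walk in $Q(Z_t,a)$ of length at most $u/3$ and width at most $k+\delta u^2$. We may take $A_0=\emptyset$ and $A_n=V$.

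Go from $A_t$ to $P_t$, then to $P_{t+1}$ by Lemma 5, and then to $A_{t+1}$. By Lemma 5 this walk lies in $Q(Z_t,3a)$. Its length is at most $2u/3+3a\le u$, and its width is at most $k+\delta u^2$. Proposition 1(2) therefore puts into $\mathcal F$ a walk from $A_t$ to $A_{t+1}$ of width at most $k+2\delta u^2\le(1+\varepsilon)k$. These walks concatenate to a walk from $\emptyset$ to $V$, so the search returns an ordering of width at most $(1+\varepsilon)k$. ∎

### 4.3 The scheme for OLA

The cuts of an optimal ordering may have very different sizes, so we need anchors at all scales. The following stopping rule divides the ordering into blocks that are expensive compared both with their last cut and with their length.

**Lemma 8.** *Let $c_0,\dots,c_n\ge0$ with $c_n=0$, and let $\eta>0$. There are indices $0=t_0<\dots<t_m=n$ such that, with $L_i=t_i-t_{i-1}$ and $B_i=\sum_{t_{i-1}<t\le t_i}c_t$, we have*
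$$c_{t_i}^{3/2}\le\eta B_i\qquad\text{and}\qquad(L_i-1)^3\le27B_i/\eta^2\qquad\text{for }1\le i\le m.$$

*Proof.* Given $t_{i-1}<n$, let $t_i$ be the first later index for which the first inequality holds. It exists because $c_n=0$. Let $\Sigma_j$ be the sum of the first $j$ values in the block. For $1\le j<L_i$, the choice of $t_i$ gives $\Sigma_j-\Sigma_{j-1}>(\eta\Sigma_j)^{2/3}$. By concavity,
$$\Sigma_j^{1/3}-\Sigma_{j-1}^{1/3}\ge\frac{\Sigma_j-\Sigma_{j-1}}{3\Sigma_j^{2/3}}>\frac{\eta^{2/3}}3.$$
Summing over $j$ proves the second inequality. ∎

*Proof of Theorem 1 for OLA.* The OLA-cost of $D$ is the sum of the OLA-costs of its strong components, attained by placing them in topological order [5]. So we may assume that $D$ is strongly connected and $n\ge2$. Then $\mathrm{OPT}:=\mathrm{OLA}(D)\ge n-1\ge n/2$. Put $\eta=\varepsilon/(128C^3\alpha^3)$ and $\delta=c_*\varepsilon\eta^2/\alpha^3$, where $c_*>0$ is a sufficiently small absolute constant.

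Let $\mathcal A=\bigcup_{s\le n}\mathcal A_s$. For every integer $1\le\rho\le3C\alpha n$, every $\rho$-anchor $Z\in\mathcal A$, and every $Z'\in\mathcal A\cap Q(Z,\rho)$, apply Proposition 1(2) to $Z$ and $Z'$ in $Q(Z,\rho)$. Let $\mathcal F$ contain all sets on all listed walks, and search $\mathcal F$. Again the running time is as claimed.

Let $S_0,\dots,S_n$ be the prefixes of an optimal ordering, and apply Lemma 8 to $c_t=f(S_t)$. For $0<i<m$, put $s_i=\lceil\sqrt{c_{t_i}}\rceil$ and $a_i=C\alpha s_i$, and choose $Z_i\in\mathcal A_{s_i}$ at distance at most $a_i$ from $S_{t_i}$. Put $Z_0=\emptyset$, $Z_m=V$ and $a_0=a_m=0$. By strong connectivity $c_{t_i}\ge1$ for $0<i<m$, so $s_i^3\le8c_{t_i}^{3/2}\le8\eta B_i$. Therefore
$$\sum_ia_i^3\le8C^3\alpha^3\eta\cdot\mathrm{OPT}=\frac{\varepsilon}{16}\mathrm{OPT}.\tag{3}$$

For $0<i<m$, consider a shortest walk from $Z_i$ to $S_{t_i}$. By (2) and the definition of an anchor, each step lowers $f$ by at most $s_i+2a_i$. Its width is therefore at most $s_i^2+a_i(s_i+2a_i)\le4a_i^2$. In either direction, its cost is at most $4a_i^3$.

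For $1\le i\le m$, let $W_i$ be the walk that goes from $Z_{i-1}$ to $S_{t_{i-1}}$, follows the optimal ordering to $S_{t_i}$, and goes on to $Z_i$. By (3), these walks have total cost at most $(1+\varepsilon/2)\mathrm{OPT}$.

The length of $W_i$ is at most $\rho_i:=a_{i-1}+L_i+a_i\le3C\alpha n$, and both its ends are $\rho_i$-anchors. By Lemma 4(2), both ends lie in $Q(Z_{i-1},\rho_i)$. Project $W_i$ onto this window and apply Proposition 1(2). We conclude that $\mathcal F$ contains a walk from $Z_{i-1}$ to $Z_i$ whose cost exceeds that of $W_i$ by at most $\delta(3C\alpha\rho_i)^3$.

It remains to add up these errors. By Lemma 8,
$$L_i^3\le1+8(L_i-1)^3\le1+216B_i/\eta^2.$$
Together with (3) and $m\le n\le2\,\mathrm{OPT}$, this gives $\sum_i\rho_i^3=O(\mathrm{OPT}/\eta^2)$. For sufficiently small $c_*$, the total error is at most $\varepsilon\,\mathrm{OPT}/2$. Thus $\mathcal F$ contains a walk from $\emptyset$ to $V$ of cost at most $(1+\varepsilon)\mathrm{OPT}$. ∎

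## 5 Further algorithmic applications

### 5.1 Exact algorithms

Searching the windows exhaustively gives exact algorithms.

**Theorem 2.** *For a digraph $D$ with independence number $\alpha$ and an integer $k\ge1$, one can decide*

- *whether $\mathrm{ctw}(D)\le k$ in time $2^{O(\alpha\log(2\alpha)\sqrt k)}n^{O(\alpha)}$;*
- *whether $\mathrm{OLA}(D)\le k$ in time $2^{O(\alpha\log(2\alpha)k^{1/3})}n^{O(\alpha)}$.*

For OLA we can no longer afford detours. Instead we show that the prefixes of an optimal ordering are themselves anchors.

**Lemma 9.** *Suppose an ordering of minimum cost has width $c\ge1$, and let $j=\lceil\sqrt c\rceil$. Then $\ell_{S_t}(v)\ge-3j$ for all its prefixes $S_t$ and all vertices $v$. Moreover, its cost is at least $c^{3/2}/12$.*

*Proof.* Reversing all arcs and the ordering if necessary, assume $v\in S_t$. Let $v$ have position $q\le t$, and put $h_i=f(S_i)-f(S_i\setminus\{v\})$ for $i\ge q$. By (1), the sequence $h_i$ is non-increasing and drops by at most $2$ per step. Also $h_n\le0$.

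Suppose $h_t>3j$. Then $t+j\le n$, and $h_i>j$ for $q\le i\le t+j$. Move $v$ to position $t+j$. This replaces $S_i$ by $S_{i+1}\setminus\{v\}$ for $q\le i<t+j$, so the cost changes by
$$f(S_{t+j})-f(S_q)-\sum_{i=q+1}^{t+j}h_i<c-j^2\le0.$$
This contradicts optimality and proves the first assertion.

It follows that consecutive cut sizes differ by at most $3j$. They fall from $c$ to $0$, so their sum is at least $c^2/(6j)\ge c^{3/2}/12$. ∎

*Proof of Theorem 2.* For $s\le n$ and $a=C\alpha s$, let $\mathcal F_s$ consist of all sets that, for some $Z\in\mathcal A_s$, belong to $Q(Z,3a)$ and are at distance at most $3a$ from $Z$. By Lemma 4(1), each anchor contributes at most
$$\sum_{i\le3a}\binom{3C\alpha a}{i}=2^{O(\alpha\log(2\alpha)s)}$$
sets. We search $\mathcal F_s$ and accept if the resulting ordering has width, or cost, at most $k$.

For cutwidth, take $s=\min(n,\lceil\sqrt k\rceil)$. If an ordering of width at most $k$ exists, choose anchors $Z_t$ and projections $P_t$ as in Section 4.2. Lemma 5 joins each $P_t$ to $P_{t+1}$ by a walk in $\mathcal F_s$ of width at most $k$, and we have $P_0=\emptyset$ and $P_n=V$.

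For OLA, assume $D$ is not acyclic and take $s=\min(n,\lceil(12k)^{1/3}\rceil)$. If $\mathrm{OLA}(D)\le k$, then by Lemma 9 every prefix of an optimal ordering has cut size at most $s^2$ and is a $3s$-anchor. By Lemmas 3 and 4(2), all these prefixes belong to $\mathcal F_s$. ∎

### 5.2 Directed pathwidth

Let $g(S)$ be the number of vertices outside $S$ that have an outneighbor in $S$. This function is submodular. The *directed pathwidth* of $D$ equals the minimum of $\max_tg(S_t)$ over all orderings [21].

**Theorem 3.** *The directed pathwidth of a digraph with independence number $\alpha$ can be approximated within a factor $O(\alpha)$ in time $n^{O(\alpha)}$.*

*Proof.* Acyclic digraphs have directed pathwidth $0$. Otherwise try every $k\le n$, and take the family $\mathcal X_k$ from the proof of Lemma 3. For each $X\in\mathcal X_k$, compute a set $Z$ minimizing $g(Z)+|Z\triangle X|$. Collect these sets together with $\emptyset$ and $V$, and fix a shortest walk between every two of them. Search the family of all sets on these walks, using $g$ in place of $f$.

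Suppose $g(S)\le k$, and use the random sets $R$ and $X$ from the proof of Lemma 3 with $s=k$. With probability at least $3/4$, the set $R$ avoids all vertices counted by $g(S)$, and then Claim 1 applies. These vertices also include all of $X\setminus S$. By Claim 2 and Markov's inequality, some $X\in\mathcal X_k$ has $|X\triangle S|\le1001\alpha k$. For the corresponding $Z$, comparison with $S$ shows that $g(Z)$ and $|Z\triangle S|$ are $O(\alpha k)$.

Now let $k$ be the directed pathwidth. Choose such a set for every prefix of an optimal ordering, starting with $\emptyset$ and ending with $V$. Every set $Y$ on a shortest walk between two consecutive choices $Z,Z'$ satisfies $Z\cap Z'\subseteq Y\subseteq Z\cup Z'$. Hence
$$g(Y)\le g(Z)+g(Z')+|Z\triangle Z'|=O(\alpha k),$$
and Lemma 2 completes the proof. ∎

## 6 Lower bounds

Theorem 1 and the scheme of [16] might suggest that $\mathrm{fas}$ also has an approximation scheme for every fixed $\alpha$. This is not the case.

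**Theorem 4.** *There is $\varepsilon_0>0$ such that approximating $\mathrm{fas}(D)$ within a factor $1+\varepsilon_0$ is NP-hard on digraphs with $\alpha(D)\le3$.*

We reduce from Max-Cut. Write $\mathrm{mc}(G)$ for the maximum size of a cut in a graph $G$.

**Lemma 10.** *Given a graph $G$ with $m\ge1$ edges, put $W=4m^2$. One can construct in polynomial time a digraph $D$ with $\alpha(D)\le3$ and*
$$|\mathrm{fas}(D)-W(3m-\mathrm{mc}(G))|\le W.$$

*Proof.* Number the vertices of $G$. For each vertex $i$, create a *layer* consisting of two disjoint transitive tournaments $B_i$ and $C_i$, each on $W$ vertices, with no arcs between them. Whenever $i<j$, add all arcs from layer $i$ to layer $j$.

For each edge $ij$ of $G$, create two *free* vertices. The first receives arcs from all of $B_i\cup B_j$ and sends arcs to all of $C_i\cup C_j$. The second receives arcs from all of $C_i\cup C_j$ and sends arcs to all of $B_i\cup B_j$. Join the $2m$ free vertices into an arbitrary tournament.

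An independent set contains at most one free vertex, and its other vertices lie in a single layer. Thus $\alpha(D)\le3$.

For the upper bound, take a maximum cut of $G$ and list the layers in order. Put $B_i$ before $C_i$ for vertices $i$ on one side of the cut, and $C_i$ before $B_i$ on the other side. Order each of these tournaments transitively. A free vertex placed between layers is incident with $2W$ feedback arcs whose other end lies in a layer. This number drops to $W$ if we can place it in the middle of a layer whose first half consists of its inneighbors. That is possible for both free vertices of a cut edge, and for one free vertex of any other edge. There are at most $W$ arcs among the free vertices, so
$$\mathrm{fas}(D)\le W(3m-\mathrm{mc}(G))+W.$$

For the lower bound, we first put the layers in order.

**Claim 3.** *Every ordering can be changed into one that lists the layers in order, possibly with free vertices interspersed, while adding at most $W$ feedback arcs.*

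*Proof.* Keep the free vertices in their positions and sort the other vertices stably by layer. Let $I$ be the original number of feedback arcs between different layers. These all disappear, and the arcs inside layers keep their status.

Consider a free vertex $z$. If $d$ vertices move from before $z$ to after $z$, then $d$ others move the opposite way. By stability, each of the resulting $d^2$ pairs formed a feedback arc between different layers, so $d\le\sqrt I$. At most $2d$ arcs at $z$ change status. The total increase is therefore at most $4m\sqrt I-I\le4m^2=W$. ⌟

Consider an ordering with the layers in order. For a prefix $X$, put $b_i(X)=|X\cap B_i|-|X\cap C_i|$. Let $x_i=\max_Xb_i(X)$, so $0\le x_i\le W$. Since prefixes are nested, any two values of $b_i$ differ by at most $W$. Hence $-b_i(X)\le W-x_i$ for every prefix $X$.

If the first free vertex of an edge $ij$ directly follows the prefix $X$, it is incident with $2W-b_i(X)-b_j(X)$ feedback arcs whose other end lies in a layer. At most one of $b_i(X)$ and $b_j(X)$ is nonzero, so this is at least $2W-\max(x_i,x_j)$. In the same way, the second free vertex contributes at least $2W-\max(W-x_i,W-x_j)$. Together they contribute at least $3W-|x_i-x_j|$.

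Finally, $\sum_{ij\in E(G)}|x_i-x_j|$ is the total size of the $W$ cuts of $G$ defined by the sets $\{i:x_i\ge\tau\}$ for $1\le\tau\le W$. It is therefore at most $W\,\mathrm{mc}(G)$. With Claim 3, we obtain $\mathrm{fas}(D)\ge W(3m-\mathrm{mc}(G))-W$. ∎

*Proof of Theorem 4.* By Lemma 10, a $(1+\varepsilon_0)$-approximation of $\mathrm{fas}(D)$ determines $\mathrm{mc}(G)$ up to an additive error of $3\varepsilon_0m+O(1)$. We have $\mathrm{mc}(G)\ge m/2$, and approximating Max-Cut within some constant factor larger than $1$ is NP-hard [15]. This proves the theorem for sufficiently small $\varepsilon_0$. ∎

## 7 Conclusions

Cutwidth and OLA can be approximated to any fixed precision in polynomial time on digraphs of any fixed independence number. The feedback arc set problem loses this property by $\alpha=3$. We leave open whether it has an approximation scheme for $\alpha=2$, and whether it has a constant-factor approximation for every fixed $\alpha$.

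The factor $n^{O(\alpha)}$ in our running times comes from the number of anchors. It would be interesting to know whether the schemes can run in time $h(\alpha,\varepsilon)\,n^{O(1)}$ for some function $h$. We also do not know whether the ratio for directed pathwidth can be made independent of $\alpha$.
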